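# Convergence of the density-based Hegselmann–Krause dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density-based Hegselmann–Krause model is a nonlinear Markov chain on finitely many opinion classes. The mass of each class moves to the barycenter of the classes within its confidence bound and is then divided between the two nearest classes. Lorenz classified the fixed points of this chain and left its convergence open. It is proved here that every trajectory converges to a union of isolated clusters, for any number of classes, confidence bound and initial distribution. The proof constructs a strict Lyapunov function, which also bounds the total variation in time of the squared masses, uniformly in the initial distribution. The results extend to partial updating and give a clustering estimate for finite populations on arbitrarily long time intervals.

## 1. Introduction

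This paper concerns the long-time behavior of the bounded confidence model of Hegselmann and Krause [6, 9] in its density-based form. In the original model, each of finitely many agents repeatedly replaces her opinion by the average of all opinions within a given distance of her own. That process stops after finitely many steps, in a state made of clusters which no longer see one another [4].

To describe large populations, Lorenz [11, 12] divided the opinion interval into $n$ classes and followed the fraction of the population in each. The agents of a class compute the barycenter of the opinions they see. They then move to one of the two classes enclosing it, in the proportions that preserve the mean. The resulting *interactive Markov chain* has been used to compute bifurcation diagrams for the model, that is, the final clusters as a function of the confidence bound.

Such diagrams presuppose that a final state exists. Lorenz [13] proved that the fixed points are exactly the distributions made of isolated clusters, each occupying one class or two adjacent ones. Convergence, which his simulations indicated, was left open. To our knowledge it has remained so, and even periodic orbits have not been excluded.

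There are three obstacles. First, influence is not reciprocal: a class that sees a large mass can pull a neighbor while hardly being pulled back, and the ratio of the two effects is unbounded. Second, mass is infinitely divisible, so this can happen at many scales at once. Third, the division between two classes adds variance of first order in the displacement, whereas the usual energy of the model [1, 14] is only guaranteed to decrease at second order.

We prove convergence in all cases. The model and the results are stated in Section 2. In Section 3, we examine the classes from left to right and attach to each a linear observable which decreases, up to errors charged to the classes on its left. In Section 4, we truncate this observable at every mass scale and integrate over the scales. A weighted sum of the resulting functions is a strict Lyapunov function. Section 5 applies it to finite populations.

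We end with some related work. Convergence theorems for averaging systems require positive weights bounded away from zero [10], or reciprocity up to a bounded factor [8]. Neither is available here. For a continuum of agents with symmetric interactions, convergence is known in several settings [2, 3, 5, 7]. There the second moment decreases, and Example 2 below shows that no moment can play that role in the present model. Three ingredients of our proof are borrowed. The monotonicity of barycenters is classical [1, 9]. Summing ordered quantities with geometric weights is a device of Hendrickx and Tsitsiklis [8]. Deducing convergence from a dissipation that dominates the increments of observables is the method of Como and Fagnani [3, Proposition 6].

## 2. Problem setting and main results

Fix positive integers $n$, the number of classes, and $R$, the confidence bound. Let $\mathcal M$ be the set of nonnegative vectors $p=(p_j)_{j\in\mathbb Z}$ vanishing outside $\{1,\dots,n\}$, and let $\mathcal P\subset\mathcal M$ consist of those of total mass one. Class $j$ is *occupied* if $p_j>0$. We write $e_j$ for the unit mass at $j$, and
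$$p(B)=\sum_{j\in B}p_j,\qquad \langle p,\varphi\rangle=\sum_jp_j\varphi(j).$$
Functions on $\mathbb Z$ are extended to $\mathbb R$ by linear interpolation. We put $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$, and write $i\sim j$ if $|i-j|\le R$. The letters $c$ and $C$ denote positive constants that depend only on $n$ and $R$ and may change from line to line.

### 2.1. The interactive Markov chain

For $p\in\mathcal M$, the mass and the barycenter seen by class $i$ are
$$d_i=\sum_{j\sim i}p_j,\qquad m_i=\frac1{d_i}\sum_{j\sim i}j\,p_j ,$$
the latter being defined when $d_i>0$. The chain of [11, 13] is $p(t+1)=T(p(t))$, where
$$T(p)_k=\sum_i p_i\,(1-|m_i-k|)_+ . \tag{1}$$
Here and below, sums of this type run over the occupied classes $i$. The map $T$ preserves $\mathcal M$ and the total mass, and it is positively homogeneous. It is also continuous, because the $i$th summand is continuous where $p_i>0$ and is bounded by $p_i$.

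Let $\Delta=\Delta(p)=T(p)-p$. We shall treat the more general recursion
$$p(t+1)=p(t)+h_t\,\Delta(p(t)),\qquad h_t\in[0,1], \tag{2}$$
in which a fraction $h_t$ of each class updates at time $t$. Lorenz's chain is the case $h_t\equiv1$.

**Example 1 (Slow convergence).** Let $n=3$, $R=1$ and $p=(a,1-2a,a)$ with $0<a<1/2$. Then $T(p)$ has the same form, with $a$ replaced by $a^2/(1-a)$. The trajectory tends to $e_2$ without reaching it. As $a\uparrow1/2$, it stays for an arbitrarily long time near the fixed point $(1/2,0,1/2)$. Thus there is no rate of convergence uniform in the initial distribution.

**Example 2 (Moments are not strict Lyapunov functions).** Let $p=e_a+s^2e_{a+1}+s\,e_{a+R+1}$. As $s\downarrow0$,
$$\Delta(p)=Rs^2(e_{a+R}-e_{a+R+1})+O(s^3).$$
Class $a+1$ pulls class $a+R+1$ to the left, and the reaction is of smaller order. If $\langle p,\varphi\rangle$ never increases under $T$, it follows that $\varphi(j)\le\varphi(j+1)$ for $R<j<n$. Together with the mirror image of this argument, this forces $\varphi$ to be constant on $\{R+1,\dots,n-R\}$.

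The model has a finite-population counterpart. Fix $N\ge1$ and $h\in(0,1]$, and let $P(t)\in\mathcal P$ be the empirical distribution of $N$ agents. At each step, every agent is activated with probability $h$. An activated agent in class $i$ moves to class $k$ with probability $(1-|m_i-k|)_+$, where $m_i$ is computed from $P(t)$. All choices are independent given the current state.

### 2.2. The dissipation and main results

For each class $k$, put
$$\ell_k=\sum_{l=2}^Rp_{k-l},\qquad \rho_k=\sum_{l=2}^Rp_{k+l},\qquad r_k=\ell_k+\rho_k+(p_{k-1}\wedge p_{k+1}).$$
Call $p$ *clustered* if $r_k=0$ for every occupied $k$. Equivalently, the occupied classes form groups of one class or two adjacent classes, and different groups are more than $R$ apart. Let $\mathcal C$ be the set of clustered elements of $\mathcal P$. Each of them is fixed by $T$, since the members of a group share a barycenter and (1) returns the group's original masses.

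Define the *dissipation*
$$D_k=|\Delta_k|\,(p_k+|\Delta_k|)+p_k\,(p_k\wedge r_k),\qquad D(p)=\sum_{k}D_k . \tag{3}$$
On $\mathcal P$, this continuous function vanishes exactly on $\mathcal C$.

**Theorem 1.** *Let $n$ and $R$ be arbitrary.*

(a) *There is a continuous function $V:\mathcal P\to[0,C]$ such that*
$$V(p+h\Delta(p))\le V(p)-hD(p)\qquad\text{for all }p\in\mathcal P,\ h\in[0,1].$$

(b) *Every solution of (2) in $\mathcal P$ converges, and*
$$\sum_{t\ge0}\sum_{k=1}^n\bigl|p_k(t+1)^2-p_k(t)^2\bigr|\le C. \tag{4}$$
*If $\sum_th_t=\infty$, the limit belongs to $\mathcal C$. In particular, every trajectory of Lorenz's chain converges to a fixed point.*

(c) *In the finite-population model, for every initial state and every $t\ge1$,*
$$\frac1t\sum_{s=0}^{t-1}\mathbb E\bigl[\operatorname{dist}(P(s),\mathcal C)^2\bigr]\le C\Bigl(\frac1{ht}+\frac1N\Bigr),$$
*where the distance is taken in the $\ell^1$ norm.*

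Part (a) also recovers Lorenz's classification, because it forces $D=0$ at any fixed point. Moreover, $|a-b|^2\le|a^2-b^2|$ for $a,b\ge0$. Hence (4) allows at most $C/\varepsilon^2$ disjoint time intervals over which the mass of some class changes by $\varepsilon$ or more. By Example 1, these intervals can occur arbitrarily late.

Parts (a) and (b) are proved in Section 4, and part (c) in Section 5.

## 3. Estimates for a single class

### 3.1. Barycenters

We shall use four elementary facts.

**(F1)** For every $\varphi:\mathbb Z\to\mathbb R$, one has $\langle T(p),\varphi\rangle=\sum_ip_i\varphi(m_i)$.

**(F2)** Only classes $i\sim k$ contribute to $T(p)_k$, since $|m_i-i|\le R$.

**(F3)** If $i<j$ and both barycenters are defined, then $m_i\le m_j$. Indeed, the classes seen only by $i$, those seen by both, and those seen only by $j$ lie in this order.

**(F4)** Let $q$ be obtained from $p$ by emptying the classes in a set $G$. If $i\notin G$ is occupied, then
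$$|m_i(p)-m_i(q)|\le 2R\,\frac{p(\{j\in G: j\sim i\})}{d_i(p)}.$$
Indeed, $m_i(p)$ is a convex combination of $m_i(q)$ and a point of $[i-R,i+R]$, and the displayed fraction is the weight of that point.

The first lemma describes two adjacent classes with nothing on their left.

**Lemma 1.** *Let $q\in\mathcal M$ vanish on all classes $j\le k-2$, with $q_k>0$. Put*
$$y=q_{k-1},\quad v=q_k,\quad Q=\sum_{l=1}^Rl\,q_{k+l},\quad \rho=\sum_{l=2}^Rq_{k+l},\quad A=y-T(q)_{k-1}.$$
*Then*
$$A\ge\frac{v}{y+v}\,(y\wedge Q), \tag{5}$$
$$T(q)_k-v\le 2A+(R+1)(y\wedge Q)-(v\wedge\rho). \tag{6}$$

*Proof.* All masses and barycenters in this proof refer to $q$. Let $w=q_{k+R}\le Q$. Then
$$d_k=d_{k-1}+w,\qquad d_{k-1}\ge y+v,\qquad d_k(k-m_k)=y-Q.$$
Every barycenter is at least $k-1$, so $T(q)_{k-1}=\sum_{i\sim k-1}q_i(k-m_i)_+$. We have $(k-m_{k-1})_+\le y/d_{k-1}$. For $i\ge k$, (F3) gives $(k-m_i)_+\le(y-Q)_+/d_{k-1}$. Therefore
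$$T(q)_{k-1}\le\frac{y}{d_{k-1}}\,y+\Bigl(1-\frac y{d_{k-1}}\Bigr)(y-Q)_+ ,$$
which implies (5).

Next, apply (F1) to $\varphi(j)=(k+1-j)_+$. Classes $i>k+R$ contribute nothing, so (F3) yields
$$2T(q)_{k-1}+T(q)_k\le d_k(k+1-m_k)_++y\,(m_k-m_{k-1}).$$
Since $d_k(k+1-m_k)\le 2y+v-\rho$, the first term is at most $2y+v-(v\wedge\rho)$. For the second,
$$y\,(m_k-m_{k-1})=\frac{yw}{d_k}\,(k+R-m_{k-1})\le(R+1)(y\wedge Q).$$
This proves (6). ∎

### 3.2. Quantities controlled from the left

Let
$$E_k=\sum_{j<k}D_j$$
be the dissipation to the left of class $k$. All error terms at class $k$ will be bounded through $E_k$, using the next lemma.

**Lemma 2.** *For every $p\in\mathcal M$ and every $k$, the following hold.*

(i) *If $j<k$ and $2\le|i-j|\le R$, then $(p_i\wedge p_j)^2\le p_j(p_j\wedge p_i)\le E_k$.*

(ii) *If $j<k$, then $(p_j\wedge p_{j+1})(p_j\wedge p_{j+R+1})\le CE_k$.*

(iii) *With $x=p_{k-R-1}$, $y=p_{k-1}$ and $v=p_k$, one has $xyv\le C(x+y+v)E_k$.*

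(iv) *$|\Delta_k|\le C(p_k+\sqrt{E_k})$.*

*Proof.* (i) This follows from (3), since $p_i\le r_j$.

(ii) Write $a=p_j$, $b=p_{j+1}$ and $z=p_{j+R+1}$. We may assume $a,b>0$. Put
$$X=\frac{b\,(a\wedge z)}{a+b},\qquad\text{so that}\qquad X\le a\wedge b.$$
Obtain $q$ from $p$ by emptying every class $i\sim j$ other than $j$ and $j+1$. The mass removed is $g=\ell_j+\rho_j+p_{j-1}$. By (F2) and (F4), $|T(p)_j-T(q)_j|\le(4R+1)g$. On the other hand,
$$T(q)_j=\frac{a^2}{a+b}+\frac{b\,(a-Rz)_+}{a+b+z}\le a-X .$$
Thus $X\le|\Delta_j|+Cg$. If $p_{j-1}\le b$, then $g=r_j$. Otherwise $X\le b\le r_j$. In both cases, using also $X\le a$, we get $X\le|\Delta_j|+C(a\wedge r_j)$. Hence
$$(a\wedge b)(a\wedge z)\le2aX\le CD_j\le CE_k.$$

(iii) If $R\ge2$, apply (i) to the classes $k-R-1$ and $k-1$, taking $j$ to be the heavier one. This gives $xy\le E_k$.

If $R=1$, it suffices to show that $y(x\wedge v)\le CE_k$. When $y\le x\wedge v$, this is (ii) with $j=k-2$. Otherwise it follows from $r_{k-1}=x\wedge v<y$ and the definition of $D_{k-1}$.

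(iv) The contribution of a class $i>k$ to $T(p)_k$ is at most
$$p_i(k+1-m_i)_+\le R\sum_{j\sim i,\ j\le k}\frac{p_ip_j}{d_i}\le R\sum_{j\sim i,\ j\le k}(p_i\wedge p_j) .$$
Similarly, a class $i<k$ contributes at most $R\sum_{j\sim i,\,j\ge k}(p_i\wedge p_j)$. In both sums, the term $j=k$ is at most $p_k$. In every other term, $i$ and $j$ lie on opposite sides of $k$, so (i) bounds it by $\sqrt{E_k}$. Class $k$ itself contributes at most $p_k$. ∎

### 3.3. Drift of a linear observable

Set $\alpha=3R+9$ and $\beta=(2R^2+1)\alpha+1$, and define
$$\varphi_k(j)=\begin{cases}\beta,& j\le k-2,\\ \alpha,& j=k-1,\\ 1,& j=k,\\ 0,& j>k.\end{cases}$$
This function is constant to the left of $k-1$, so rearrangements there, such as that of Example 2, do not affect it. The constant $\beta$ is large enough that absorbing a small mass from the left outweighs the pull which that mass exerts.

**Proposition 1.** *There is a constant $K\ge1$, depending only on $n$ and $R$, such that $p_k^2>KE_k$ implies*
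$$\langle\Delta,\varphi_k\rangle\le-c\,\bigl(|\Delta_k|+(p_k\wedge r_k)\bigr)+C\,\frac{E_k}{p_k}. \tag{7}$$

*Proof.* Write $v=p_k$, $y=p_{k-1}$, $x=p_{k-R-1}$, $\ell=\ell_k$, $\rho=\rho_k$ and $\eta=E_k/v$. We shall twice use the implication
$$v\,(v\wedge u)\le CE_k\quad\Longrightarrow\quad u\le C\eta , \tag{8}$$
which holds as soon as $K\ge C$. The constants to which it is applied do not depend on $K$. We take $K$ larger than these constants and than $4R^4$.

*Step 1: little mass near $k$ is sent below $k-1$.* By Lemma 2(i), $p_j\le v/\sqrt K$ for $k-R\le j\le k-2$. Hence $R\ell\le v/2$ and
$$d_k(m_k-k+1)\ge v-R\ell>0.$$
By (F3), $m_i\ge k-1$ for every occupied $i\ge k$.

Let $B$ be the set of occupied classes $i\in[k-R,k-1]$ with $m_i<k-1$. For $i\in B$,
$$0>\sum_{j\sim i}(j-k+1)p_j\ge v-R\ell-2R\sum_{j\sim i,\ j<k-R}p_j .$$
The last sum has at most $R$ terms. So some $j\sim i$ with $j<k-R$ has $p_j\ge v/(4R^2)$. If $i-j\ge2$, Lemma 2(i) gives $v(v\wedge p_i)\le CE_k$. If $i=j+1$, then $j+R+1=k$, and Lemma 2(ii) gives the same bound. By (8),
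$$p(B)\le C\eta. \tag{9}$$

*Step 2: the dynamics without the classes $j\le k-2$.* Obtain $q$ from $p$ by emptying these classes, and let $A\ge0$ and $Q$ be as in Lemma 1. We claim that
$$y\wedge Q\le2A+C\eta. \tag{10}$$
For $y\le v$, this follows from (5). For $y>v$, use Lemma 2 with $j=k-1$. Part (i) when $1\le l<R$, and part (ii) when $l=R$, give $v(v\wedge p_{k+l})\le CE_k$. Then $Q\le C\eta$ by (8), which proves (10).

Put $\Delta^*=T(q)_k-v$ and $\Gamma=(v\wedge\rho)+(y\wedge Q)$. By (6) and (10),
$$\Delta^*+\Gamma\le(2R+6)A+C\eta .$$
The right-hand side also bounds $(\Delta^*)_+$. Consequently,
$$\Delta^*+\tfrac12\bigl(|\Delta^*|+\Gamma\bigr)=\tfrac12(\Delta^*+\Gamma)+(\Delta^*)_+\le\alpha A+C\eta .$$
Since $\langle T(q)-q,\varphi_k\rangle=\Delta^*-\alpha A$, we obtain
$$\langle T(q)-q,\varphi_k\rangle\le-\tfrac12\bigl(|\Delta^*|+\Gamma\bigr)+C\eta. \tag{11}$$

*Step 3: restoring the emptied classes.* Among the classes $i\ge k-1$, only the $R$ classes $k-1,\dots,k+R-2$ can see emptied mass. Class $k-1$ sees $\ell+x$ of it, and each of the others sees at most $\ell$. Also $d_{k-1}(p)\ge x+y+v$. By (F4) and Lemma 2(iii),
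$$S:=\sum_{i\ge k-1}p_i\,|m_i(p)-m_i(q)|\le2R^2\ell+\frac{2R\,xy}{x+y+v}\le2R^2\ell+C\eta. \tag{12}$$

By (F1), $\langle\Delta,\varphi_k\rangle=\sum_ip_i(\varphi_k(m_i)-\varphi_k(i))$. We split this sum into three parts.

- The terms with $i<k-R$ are nonpositive.
- The terms with $k-R\le i\le k-2$ add up to at most $-(\beta-\alpha)\ell+\beta p(B)$.
- The terms with $i\ge k-1$ add up to at most $\langle T(q)-q,\varphi_k\rangle+\alpha S+\beta p(B)$, because $\varphi_k$ is $\alpha$-Lipschitz on $[k-1,\infty)$.

Using (9), (11), (12) and the value of $\beta$, we find
$$\langle\Delta,\varphi_k\rangle\le-\tfrac12\bigl(|\Delta^*|+\Gamma\bigr)-\ell+C\eta. \tag{13}$$
Finally, (1) and (F2) give $|\Delta_k-\Delta^*|\le\ell+S$, while $p_{k+1}\le Q$ gives $v\wedge r_k\le\ell+\Gamma$. Hence
$$|\Delta_k|+(v\wedge r_k)\le|\Delta^*|+\Gamma+(2R^2+2)\ell+C\eta .$$
Together with (13), this proves (7). ∎

## 4. Long-time behavior of the deterministic dynamics

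The error in (7) is $E_k/p_k$, so the inequality should be weighted by $p_k$. We cannot simply multiply $\langle p,\varphi_k\rangle$ by $p_k$, because the mass on the left may be much larger than $p_k$. Instead, we truncate that mass at each scale.

Let $\kappa=1/(2\beta n)$. For $1\le k\le n$ and $\theta\ge0$, define
$$\Psi_k(p,\theta)=p_k+\sum_{j=1}^{k-1}\varphi_k(j)\,(p_j\wedge\kappa\theta)-\theta,\qquad V_k(p)=\int_0^\infty\Psi_k(p,\theta)_+\,d\theta .$$
As a function of $\theta$, $\Psi_k$ has slope between $-1$ and $-1/2$. In particular,
$$p_k-\theta\le\Psi_k(p,\theta)\le p_k-\theta/2, \tag{14}$$
so that $p_k^2/2\le V_k(p)\le p_k^2$.

**Proposition 2.** *There are constants $c_0,C_0>0$, depending only on $n$ and $R$, such that*
$$V_k(p+h\Delta)-V_k(p)\le h\,(-c_0D_k+C_0E_k) \tag{15}$$
*for all $p\in\mathcal P$, $h\in[0,1]$ and $1\le k\le n$.*

*Proof.* Write $v=p_k$ and $p'=p+h\Delta$, and let $K$ be as in Proposition 1.

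*Case 1: $v^2\le KE_k$.* Lemma 2(iv) gives $v+|\Delta_k|\le C\sqrt{E_k}$, and so $D_k\le CE_k$. By (14), the integrands defining $V_k(p)$ and $V_k(p')$ both vanish for $\theta>C\sqrt{E_k}$. Since $\Delta_j^2\le E_k$ for $j<k$, they differ by at most
$$h\beta\sum_{j\le k}|\Delta_j|\le Ch\sqrt{E_k}.$$
Thus $V_k(p')-V_k(p)\le ChE_k$. As $D_k\le CE_k$, this implies (15).

*Case 2: $v^2>KE_k$.* Let $\sigma=\langle\Delta,\varphi_k\rangle$. The identity $a\wedge b=a-(a-b)_+$ gives
$$\Psi_k(p',\theta)=\Psi_k(p,\theta)+h\sigma-\sum_{j<k}\varphi_k(j)\bigl[(p'_j-\kappa\theta)_+-(p_j-\kappa\theta)_+\bigr].$$
Each bracket is controlled by the dissipation of its class:
$$\int_0^\infty\bigl|(p'_j-\kappa\theta)_+-(p_j-\kappa\theta)_+\bigr|\,d\theta=\frac{|(p'_j)^2-p_j^2|}{2\kappa}\le\frac{hD_j}{\kappa}.$$
It follows that
$$V_k(p')-V_k(p)\le H(h\sigma)+ChE_k, \tag{16}$$
where
$$H(s)=\int_0^\infty\bigl[(\Psi_k(p,\theta)+s)_+-\Psi_k(p,\theta)_+\bigr]\,d\theta .$$
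The function $H$ is convex and vanishes at $0$, so $H(h\sigma)\le hH(\sigma)$. Its derivative at $s$ is the length of the set $\{\theta\ge0:\Psi_k(p,\theta)>-s\}$. By (14),
$$(v+s)_+\le H'(s)\le2(v+s)_+ . \tag{17}$$

Put $\gamma=|\Delta_k|+(v\wedge r_k)$ and $\eta=E_k/v\le v$. By Lemma 2(iv), $\gamma\le Cv$, and therefore $D_k\le Cv\gamma$. Proposition 1 gives $\sigma\le-c\gamma+C\eta$, and we may decrease $c$ so that $c\gamma\le v$. Then (17) yields
$$H(\sigma)\le H(-c\gamma)+2(v+C\eta)\,C\eta\le-\tfrac12c\,v\gamma+CE_k .$$
Inserting this in (16) proves (15). ∎

*Proof of Theorem 1(a).* Let $\Lambda=1+2C_0/c_0$ and
$$V=\frac2{c_0}\sum_{k=1}^n\Lambda^{n-k}V_k .$$
This function is continuous, nonnegative and bounded on $\mathcal P$. Sum (15) with these weights. The coefficient of $hD_j$ is
$$\frac2{c_0}\Bigl(-c_0\Lambda^{n-j}+C_0\sum_{k=j+1}^n\Lambda^{n-k}\Bigr)\le\frac{2\Lambda^{n-j}}{c_0}\Bigl(-c_0+\frac{C_0}{\Lambda-1}\Bigr)\le-1 .$$
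This is the required inequality. ∎

*Proof of Theorem 1(b).* By part (a),
$$\sum_{t\ge0}h_tD(p(t))\le V(p(0))\le C. \tag{18}$$
By (2) and (3), $|p_k(t+1)^2-p_k(t)^2|\le2h_tD_k(p(t))$, which proves (4). Hence each sequence $p_k(t)^2$ converges. The masses are nonnegative, so $p(t)$ converges to some $p^*\in\mathcal P$.

If $\sum_th_t=\infty$, then (18) and the continuity of $D$ force $D(p^*)=0$, that is, $p^*\in\mathcal C$. ∎

## 5. Concentration of finite populations near clustered states

Two further facts are needed for finite populations. The function $V$ is smooth enough that sampling noise affects its expectation only at second order, and $D$ controls the distance from $\mathcal C$.

**Lemma 3.** *The function $V$, defined on $\mathcal M$ by the formula of Section 4, has a $C$-Lipschitz gradient.*

*Proof.* Let $\theta_k(p)$ be the unique zero of $\Psi_k(p,\cdot)$. It is a Lipschitz function of $p$, because $\Psi_k$ is Lipschitz in $p$ and has slope at most $-1/2$ in $\theta$. Where $p_1,\dots,p_n$ are positive, differentiation under the integral sign gives
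$$\frac{\partial V_k}{\partial p_k}=\theta_k(p),\qquad \frac{\partial V_k}{\partial p_j}=\varphi_k(j)\Bigl(\theta_k(p)-\frac{p_j}\kappa\Bigr)_+\quad(j<k).$$
The remaining partial derivatives vanish. These expressions are Lipschitz on $\mathcal M$, and the claim extends to the boundary by continuity. ∎

**Lemma 4.** *For every $p\in\mathcal P$, $\operatorname{dist}(p,\mathcal C)\le2n\sqrt{D(p)}$.*

*Proof.* Let $\tau=\sqrt{D(p)}$. We may assume $0<\tau<1/n$. Empty all classes of mass at most $\tau$, which removes a mass of at most $n\tau<1$.

If class $k$ survives, then $p_k>\tau$ and $p_k(p_k\wedge r_k)\le\tau^2$, so $r_k<\tau$. Thus every class at distance between $2$ and $R$ from $k$ has been emptied, and so has at least one of $k-1$ and $k+1$. The remaining vector is clustered. Normalizing it gives an element of $\mathcal C$ within distance $2n\tau$ of $p$. ∎

*Proof of Theorem 1(c).* Write
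$$P(s+1)=P(s)+h\Delta(P(s))+\xi_s .$$
Given $P(s)$, the vector $\xi_s$ has mean zero. Each agent moves with probability at most $h$, and a move changes the empirical distribution by a vector of squared Euclidean norm $2/N^2$. By independence,
$$\mathbb E\bigl[\|\xi_s\|_2^2\mid P(s)\bigr]\le 2h/N.$$
Lemma 3 and part (a) now give
$$\mathbb E\bigl[V(P(s+1))\mid P(s)\bigr]\le V(P(s))-hD(P(s))+\frac{Ch}N .$$
Take expectations, sum over $0\le s<t$ and use $0\le V\le C$. This yields
$$\frac1t\sum_{s=0}^{t-1}\mathbb E\,D(P(s))\le C\Bigl(\frac1{ht}+\frac1N\Bigr),$$
and Lemma 4 completes the proof. ∎
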